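\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\lend}{\mathord{\triangleright}}
\newcommand{\rend}{\mathord{\triangleleft}}
\newcommand{\rs}[1]{\overrightarrow{#1}}
\newcommand{\ls}[1]{\overleftarrow{#1}}

\begin{document}

\title{Deciding inequalities in ordered commutative semirings and semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Metcalfe, and Santschi proved that totally ordered commutative
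monoids have a decidable universal theory. Up to adjoining a zero, these
are the totally ordered commutative semirings with $1+1=1$. We determine
what happens without this law. For totally ordered commutative semirings,
even the equational theory is undecidable, and it remains so for finite
semirings with $1+1+1=1+1$. For totally ordered commutative semifields,
the entire universal theory is decidable. The second result rests on an
exact and decidable criterion for an inequality in a finitely presented
preordered semiring to hold after multiplication by some nonzero
polynomial. As a by-product, we solve the word problem for commutative
semifields.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(S,+,\cdot,0,1)$ be a semiring; all semirings in this paper are
commutative. The free examples are the polynomial semirings
$\NN[x]=\NN[x_1,\ldots,x_n]$, where $\NN=\ZZ_{\geq0}$. A {\em preorder}
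on $S$ is a reflexive and transitive relation $\leq$, not necessarily
total, such that $a\leq b$ implies $a+c\leq b+c$ and $ac\leq bc$. An
{\em ordered semiring} is a semiring with a total and anti-symmetric
preorder in which $0\leq1$.

Inequalities can be decided in two quite different settings. The first is
the ordered semiring $\RR_{\geq0}$, by Tarski's theorem~\cite{Tar51}.
The second is the class of ordered semirings with $1+1=1$. Here addition
is the maximum, so these are just the totally ordered commutative monoids
with a least and absorbing element. Their universal theory is decidable by
the recent theorem of Draisma, Metcalfe, and Santschi~\cite{DMS26}. One
might hope for a decision procedure that covers all ordered semirings.
Our first result shows that there is none.

\begin{thma}\label{thm:Undec}
There exists an $n$ such that, among the inequalities
\[ \min_k g_k\leq\max_k f_k \qquad (f_k,g_k\in\NN[x_1,\ldots,x_n]), \]
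the following two sets are recursively inseparable:
\begin{enumerate}
\item those that hold identically in every ordered semiring; and
\item those that fail in some finite ordered semiring with $1+1+1=1+1$.
\end{enumerate}
\end{thma}

Thus every class of ordered semirings that contains the finite ones
in~(2) has an undecidable equational theory in the language
$\{+,\cdot,\min,\max,0,1\}$. In particular, the law $1+1=1$ is the only
one of its kind that leads to decidability.

\begin{cora}\label{cor:Char}
Let $m\geq1$. The ordered semirings with $m\cdot1=(m+1)\cdot1$ have a
decidable universal theory if and only if $m=1$. The same is true of
their equational theory.
\end{cora}

A {\em semifield} is a semiring with $0\neq1$ whose nonzero elements are
invertible. Ordered semifields include $\RR_{\geq0}$ and all totally
ordered abelian groups with a zero adjoined. Like groups among monoids,
they are much better behaved than the general case.

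\begin{thma}\label{thm:Semifields}
There is an algorithm that decides whether a universal sentence holds in
all ordered semifields.
\end{thma}

By passing to fractions, the same algorithm applies to the nontrivial
ordered semirings in which nonzero factors can be cancelled. We derive it
from an explicit criterion. For $v\in\RR^n$ and a polynomial $f$, let
$\deg_vf$ be the maximum of $\langle v,u\rangle$ over the exponents $u$
of $f$, with $\deg_v0=-\infty$.

\begin{thma}\label{thm:Catalytic}
Let $\leq$ be the preorder on $\NN[x]$ generated by finitely many rules
$p_i\leq q_i$, and let $p,q\in\NN[x]$ be nonzero. The following conditions
are equivalent, and they are decidable from the rules and $p,q$.
\begin{enumerate}
\item There exists a nonzero $a\in\NN[x]$ with $ap\leq aq$.
\item There exist $a,c_i\in\NN[x]$ with $a\neq0$ such that
\begin{equation}\label{eq:State}
ap+\sum_ic_iq_i=aq+\sum_ic_ip_i
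\end{equation}
and, for all $v\in\RR^n$,
\begin{align}
\deg_v\Big(\sum_ic_ip_i\Big)&\leq
\deg_v\Big(ap+\sum_{j:\ \deg_vp_j<\deg_vq_j}c_jq_j\Big),\label{eq:Forward}\\
\deg_v\Big(\sum_ic_iq_i\Big)&\leq
\deg_v\Big(aq+\sum_{j:\ \deg_vq_j<\deg_vp_j}c_jp_j\Big).\label{eq:Backward}
\end{align}
\end{enumerate}
If $0\leq1$ is one of the rules, then these are also equivalent to:
\begin{enumerate}
\item[(3)] In every ordered semifield, every tuple of nonzero elements
that satisfies the rules satisfies $p\leq q$.
\end{enumerate}
\end{thma}

Condition (1) is known as {\em catalytic} ordering. It cannot be tested
at real and tropical points alone, as the next example shows.

\begin{ex}
The inequalities $x+z\leq y+z$ and $z\leq y$ imply $x\leq y$ in
$\RR_{\geq0}$ and in every ordered semiring with $1+1=1$. For these two
rules together with $0\leq1$, equation~\eqref{eq:State} reads
\[ a(y-x)=c_1(y-x)+c_2(y-z)+c_3. \]
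Evaluating at $(1,1,1)$ and $(2,2,1)$ gives $c_3=c_2=0$, so $c_1=a$.
Then~\eqref{eq:Forward} fails for $v=(0,0,1)$. Hence the implication
fails in some ordered semifield.
\end{ex}

Theorem~\ref{thm:Catalytic} also has a consequence that does not mention
order. A {\em semifield without zero} is an abelian group with an
associative and commutative addition over which multiplication distributes.

\begin{cora}\label{cor:Word}
The word problem for finitely presented semifields without zero is
solvable, uniformly in the presentation.
\end{cora}

We do not obtain complexity bounds for these algorithms.

\subsection*{Organisation of the paper and related literature}

In \S\ref{sec:Prelim} we collect facts on the free semifield. One of them,
Lemma~\ref{lm:Extension}, is due to Fritz~\cite{Fri23}. His
Vergleichsstellens\"atze, which extend Strassen's theory of asymptotic
spectra~\cite{Str88}, are the closest earlier results to
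Theorem~\ref{thm:Catalytic}. Under a growth hypothesis, they derive
catalytic ordering from {\em strict} inequalities at real and tropical
points. They need no finite presentation, but they do not decide the
boundary cases.

In \S\ref{sec:Positive} we show how to decide whether a module of Laurent
polynomials contains a positive vector whose degrees satisfy given
constraints. The local-global principle without constraints is due to
Einsiedler, Mouat, and Tuncel~\cite{EMT03}. Dong~\cite{Don24} extended it,
with a decision procedure, to a particular family of constraints arising
from metabelian groups. We follow their plan of gluing local solutions and
recursing on the number of variables, but allow arbitrary tropically convex
constraints.

In \S\ref{sec:Semifields} we prove that conditions (1) and (2) in
Theorem~\ref{thm:Catalytic} are equivalent. The model for this argument is
the reachability criterion for continuous Petri nets of Fraca and
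Haddad~\cite{FH15}.

In \S\ref{sec:Semirings}, which is independent of the preceding sections,
we construct the semirings for Theorem~\ref{thm:Undec}. Encodings of
computations by polynomials with nonnegative coefficients go back to
Narendran~\cite{Nar96}, and ours is close to the tilings of Lohrey and
Steinberg~\cite{LS11}. The new difficulty is to find a {\em total} order
that is consistent with a rejecting computation. The passage to a finite
quotient follows an idea of Blok and van Alten~\cite{BvA02}. The main
results are assembled in \S\ref{sec:Mains}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Degrees and initial forms}

Let $\Lambda:=\QQ[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and let $\Lambda_+$ be
the set of its nonzero elements with nonnegative coefficients. For
$f\in\Lambda$, we write $\ini_vf$ for the sum of the terms of degree
$\deg_vf$. If $f\neq0$, then for all $w$ sufficiently close to $v$,
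\begin{equation}\label{eq:Near}
\ini_wf=\ini_w\ini_vf\quad\text{and}\quad
\deg_wf=\deg_vf+\deg_{w-v}\ini_vf.
\end{equation}

\begin{thm}[Handelman~\cite{Han85}; see also~\cite{DT01}]\label{thm:Handelman}
Let $f\in\Lambda$ be such that $\ini_vf$ is positive on $\RR_{>0}^n$ for
every $v\in\RR^n$, including $v=0$. Then $fg\in\Lambda_+$ for some
$g\in\Lambda_+$.
\end{thm}

The theorem is usually stated with real coefficients. The rational version
follows, since for a fixed support the conditions on $g$ are rational
linear inequalities.

\subsection{The free semifield}

Set
\[ F:=\{f/g\mid f,g\in\Lambda_+\}\cup\{0\}\subseteq\QQ(x_1,\ldots,x_n). \]
In an ordered semifield, sums and products of nonzero elements are nonzero.
So evaluation at an $n$-tuple of nonzero elements is a well-defined
homomorphism from $F$ to that semifield.

We put $\deg_v(f/g):=\deg_vf-\deg_vg$, write $\deg f$ for the function
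$v\mapsto\deg_vf$, and compare such functions pointwise. For $f\neq0$, this
function is continuous and piecewise linear. On $F$ we have
$\deg(f+g)=\max(\deg f,\deg g)$.

\begin{lm}\label{lm:Domination}
If $f,g\in F$ and $\deg f\leq\deg g$, then $g-\epsilon f\in F$ for all
sufficiently small rational $\epsilon>0$.
\end{lm}

\begin{proof}
We may assume that $f,g\in\NN[x]$ are nonzero. Every exponent $u$ of $f$
lies in the Newton polytope of $g$, so $x^{ku}$ occurs in $g^k$ for some
$k\geq1$. Hence
\[ g-x^u=\frac{g^k-x^{ku}}{g^{k-1}+g^{k-2}x^u+\cdots+x^{(k-1)u}}\in F. \]
Summing over the terms of $f$ gives $Ng-f\in F$ for some $N\geq1$, and any
$\epsilon\leq1/N$ will do.
\end{proof}

We include a short proof of the following extension lemma
from~\cite{Fri23}.

\begin{lm}\label{lm:Extension}
Let $\preceq$ be a preorder on $F$ with $0\preceq1$, and let $f\in F$
satisfy $1\not\preceq f$. Then $\preceq$ is contained in a total preorder
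with the same two properties.
\end{lm}

\begin{proof}
By Zorn's lemma, we may assume that $\preceq$ is maximal with these
properties. Suppose that some nonzero $a$ is incomparable with $1$. Let
$y\preceq'z$ mean that $y\preceq r(1)$ and $r(a)\preceq z$ for some
polynomial $r\in F[T]$. This relation is compatible with both operations,
contains $\preceq$, and has $1\preceq'a$. It is also transitive: if $r$
witnesses $y\preceq'z$ and $s$ witnesses $z\preceq'z'$, then
$y\preceq'z'$ is witnessed by $rs/s(1)$, or by $r$ if $s=0$.

By maximality, $1\preceq r(1)$ and $r(a)\preceq f$ for some $r$. Here
$r\neq0$, so $u:=r(a)/r(1)\preceq f$. Similarly,
$w:=s(a^{-1})/s(1)\preceq f$ for some nonzero $s\in F[T]$. By summing
geometric series, we find $\alpha,\beta\in F$ with $u-1=\alpha(a-1)$ and
$1-w=\beta(a-1)$, and $\alpha\neq0$ since $u\neq1$. Now
\[ \alpha+\beta=\beta u+\alpha w\preceq(\alpha+\beta)f, \]
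so $1\preceq f$, a contradiction. Thus every nonzero element is comparable
with $1$, and $\preceq$ is total.
\end{proof}

\section{Positive vectors with degree constraints}\label{sec:Positive}

For $c\in\Lambda^k$ we write $\deg_vc:=(\deg_vc_1,\ldots,\deg_vc_k)$.

\begin{de}
A {\em problem} in $n$ variables is a pair $(M,\Omega)$, where
$M\subseteq\Lambda^k$ is a submodule, given by generators, and
$\Omega\subseteq\RR^n\times\RR^k$ is given by a boolean combination of
homogeneous rational linear inequalities. We require that each fibre
$\Omega(v):=\{d\mid(v,d)\in\Omega\}$ is closed under coordinatewise maxima
and under adding real multiples of $(1,\ldots,1)$.

A {\em solution} is a $c\in M\cap\Lambda_+^k$ with $\deg_vc\in\Omega(v)$
for all $v\in\RR^n$. For $v\neq0$, a {\em solution at $v$} is a $c\in M$
such that $\ini_vc_i\in\Lambda_+$ for all $i$ and $\deg_wc\in\Omega(w)$ for
all $w$ in a neighbourhood of $v$.
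\end{de}

By~\eqref{eq:Near}, the vectors $v$ at which a given $c$ is a solution form
an open set, which is stable under positive scaling. This section is
devoted to the following result.

\begin{thm}\label{thm:Positive}
It is decidable whether a problem has a solution.
\end{thm}

\subsection{Gluing local solutions}

\begin{prop}\label{prop:Gluing}
For $n\geq1$, the problem $(M,\Omega)$ has a solution if and only if
\begin{enumerate}
\item $(0,0)\in\Omega$;
\item for each $r\in\RR_{>0}^n$ there is a $c\in M$ with
$c(r)\in\RR_{>0}^k$; and
\item for each $v\neq0$ there is a solution at $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, we first find one vector that is a
solution at every $w\neq0$. By (3), the unit sphere is covered by finitely
many nonempty open cones
\[ U_l=\{w\mid\langle w,u\rangle>0\text{ for all }u\in E_l\},
\qquad E_l\subseteq\ZZ^n\text{ finite and nonempty}, \]
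such that a single $c^l\in M$ is a solution at all points of $U_l$. The
function $h_l:=(\sum_{u\in E_l}x^{-u})^{-1}$ has positive degree precisely
on $U_l$. Choose $\delta>0$ and $D$ such that
$\max_l\deg_wh_l\geq\delta$ and $|\deg_wc^l_i|\leq D$ for all unit vectors
$w$ and all $l,i$. Take $N>2D/\delta$ and a common denominator
$g\in\Lambda_+$ of the $h_l^N$, and set
\[ c:=g\sum_lh_l^Nc^l\in M. \]
Fix a unit vector $w$. In each coordinate, the summands with
$w\notin U_l$ have smaller degree than a summand for which $\deg_wh_l$ is
maximal. The other summands have positive initial forms, which cannot
cancel. So $\ini_wc_i\in\Lambda_+$ for all $i$, and the closure properties
of $\Omega(w)$ give $\deg_wc\in\Omega(w)$.

Next we make $c$ positive on $\RR_{>0}^n$. Write $c_i=c_i^+-c_i^-$,
separating the positive and negative terms. Then
$\deg_wc_i^-<\deg_wc_i^+$ for all $w\neq0$, so $c_i^-/c_i^+$ tends to zero
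at $(e^{w_1},\ldots,e^{w_n})$ as $\|w\|\to\infty$. Hence the set $K_0$ of
points in $\RR_{>0}^n$ where $c_i\leq c_i^+/2$ for some $i$ is compact.
Choose an integer $b\geq1$ such that
\[ h:=b\Big/\sum_j(x_j+x_j^{-1}) \]
exceeds $1$ on $K_0$. The set $K\subseteq\RR_{>0}^n$ where $h\geq1/2$ is
also compact. By (2) and a partition of unity, some combination of the
generators of $M$ with continuous coefficients is positive on $K$.
Approximating these coefficients by rational polynomials gives a $c'\in M$
that is positive on $K$.

For large $N$, the vector $c+h^Nc'$ is positive on $\RR_{>0}^n$. This is
clear on $K_0$ and on $K\setminus K_0$. Since $\deg_wh=-\|w\|_\infty$, the
functions $h^{N_0}c_i'/c_i^+$ are bounded for some $N_0$. So outside $K$
we have $|h^Nc_i'|<c_i^+/2<c_i$ once $N$ is large. For large $N$ we also
have $\deg_w(h^Nc_i')<\deg_wc_i$ for all $w\neq0$.

Since $h^{-1}\in\Lambda_+$, the vector $h^{-N}c+c'$ lies in $M$, and each
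of its coordinates satisfies the hypothesis of
Theorem~\ref{thm:Handelman}. Multiply it by the product of the $k$
resulting multipliers. This gives an element of $M\cap\Lambda_+^k$ whose
degree vector at any $w\neq0$ differs from $\deg_wc$ by a multiple of
$(1,\ldots,1)$. By (1), it is a solution.
\end{proof}

\subsection{Initial problems}

For $(v,d)\in\RR^n\times\RR^k$, give the monomial $x^u$ in coordinate $i$
the weight $\langle v,u\rangle-d_i$. Let $M_{v,d}$ be the module spanned by
the parts of highest weight of the elements of $M$. One can compute a
complete rational polyhedral fan such that $M_{v,d}$ is constant on each
relatively open cone, together with these modules. This is the standard
theorem on the Gr\"obner fan of a homogeneous ideal~\cite{MR88,Stu96},
applied to the homogenisation of the ideal of $\QQ[x,y_1,\ldots,y_k]$
generated by the elements $\sum_ic_iy_i$ with $c\in M\cap\QQ[x]^k$.

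We refine the fan so that $\Omega$ is a union of relatively open cones. For
such a cone $\sigma$ of the fan, inside $\Omega$ or not, choose
$(v,d)\in\sigma$ and set $M_\sigma:=M_{v,d}$ and
\[ \Omega_\sigma:=\{(w,e)\mid(v,d)+\epsilon(w,e)\in\Omega
\text{ for all small }\epsilon>0\}. \]
Then $(M_\sigma,\Omega_\sigma)$ is a problem that depends only on $\sigma$.
The set $\Omega_\sigma$ is invariant under translation by $\spn\sigma$, and
$\Omega$ agrees with $(v,d)+\Omega_\sigma$ near $(v,d)$.

\begin{lm}\label{lm:Local}
Let $(v,d)\in\sigma$ with $v\neq0$. Then $(M,\Omega)$ has a solution $c$ at
$v$ with $\deg_vc=d$ if and only if $(M_\sigma,\Omega_\sigma)$ has a
solution $c'$ with $v$-homogeneous coordinates and $\deg_vc'=d$.
\end{lm}

\begin{proof}
Given $c$, take $c_i':=\ini_vc_i$. Given $c'$, note that it is a
homogeneous element of $M_{v,d}$ of weight zero, and hence the part of
highest weight of some $c\in M$. In both cases,
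$\deg_{v+w}c=d+\deg_wc'$ for all small $w$ by~\eqref{eq:Near}, so the
degree constraints correspond.
\end{proof}

\begin{lm}\label{lm:Shift}
Let $u\in\ZZ^n$, and let $e\in\ZZ^k$ satisfy $(0,e)\in\spn\sigma$. Then
$(c_i)_i\mapsto(x^{e_iu}c_i)_i$ maps solutions of
$(M_\sigma,\Omega_\sigma)$ to solutions.
\end{lm}

\begin{proof}
The module $M_\sigma$ is graded by every weight in $\sigma$, and hence by
$(0,e)$. So it is a direct sum over the blocks of coordinates on which $e$
is constant, and the map preserves it. The point $(w,\deg_wc)$ changes by
$\langle w,u\rangle(0,e)\in\spn\sigma$.
\end{proof}

\begin{lm}\label{lm:Rational}
If $(M,\Omega)$ has a solution at every nonzero rational vector, then it
has a solution at every nonzero vector.
\end{lm}

\begin{proof}
Suppose that $v$ is not proportional to a rational vector, so that
$\langle v,\ZZ^n\rangle$ is dense in $\RR$. Let $V$ be the smallest
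rational subspace containing $v$. The projections to $\RR^n$ of the cones
of the fan are defined by finitely many rational linear forms, each of
which vanishes on $V$ or is nonzero at $v$. So $v$ has a neighbourhood in
$V$ whose points all lie in the same projections as $v$.

This neighbourhood contains a nonzero rational point. By openness, it
therefore contains a point $v'$ that lies in no proper rational subspace of
$V$ and at which there is a solution $c$. Let $\sigma$ be the cone
containing $(v',\deg_{v'}c)$, and let $c_i':=\ini_{v'}c_i$. Then $c'$
solves $(M_\sigma,\Omega_\sigma)$. Every rational linear equation satisfied
by $v'$ is satisfied by $v$. Hence the $c_i'$ are $v$-homogeneous, and
$d:=\deg_vc'$ satisfies $(v,d)\in\spn\sigma$.

Let $E:=\{e\mid(0,e)\in\spn\sigma\}$. Since $v$ lies in the projection of
$\sigma$, the fibre of $\sigma$ over $v$ is a nonempty open subset of
$d+E$. The vectors $\langle v,u\rangle e$ with $u\in\ZZ^n$ and
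$e\in E\cap\ZZ^k$ generate a dense subgroup of $E$. So by
Lemma~\ref{lm:Shift} we can modify $c'$ to achieve $(v,\deg_vc')\in\sigma$.
Now Lemma~\ref{lm:Local} gives a solution at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Positive}]
We use induction on $n$; the case $n=0$ is linear programming. Let
$n\geq1$. First we decide whether there is a solution at a given nonzero
rational $v$. After scaling and a change of basis of $\ZZ^n$, we have
$v=(0,\ldots,0,1)$, so the degree vector $d$ must be integral. For each
cone $\sigma$ whose fibre over $v$ contains an integral point, choose one
such point $d$; this is integer programming. By Lemmas~\ref{lm:Local}
and~\ref{lm:Shift}, there is a solution at $v$ if and only if, for one of
these pairs $(\sigma,d)$, the problem $(M_\sigma,\Omega_\sigma)$ has a
solution of the form $(x_n^{d_i}c_i')_i$ with $c'$ free of $x_n$. Since
$M_\sigma$ is graded by $(v,d)$ and $\Omega_\sigma$ is invariant under
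translation along $(v,d)$, this says that $c'$ solves the problem
\[ \big(M_\sigma|_{x_n=1},\ \{(w,e)\mid((w,0),e)\in\Omega_\sigma\}\big) \]
in $n-1$ variables. The induction hypothesis applies.

Conditions (1) and (2) of Proposition~\ref{prop:Gluing} are decidable, the
latter by Tarski's theorem. If both hold, we run two searches in parallel.
One enumerates the elements of $M$ and tests whether they are solutions,
which is a question in linear real arithmetic. The other looks for a
nonzero rational vector at which there is no solution. By
Proposition~\ref{prop:Gluing} and Lemma~\ref{lm:Rational}, exactly one of
the searches succeeds.
\end{proof}

\section{The case of semifields}\label{sec:Semifields}

Fix rules $p_i\leq q_i$ as in Theorem~\ref{thm:Catalytic}, and let
$\preceq$ be the preorder that they generate on $F$. Then $P\preceq Q$ if
and only if there is a {\em run} from $P$ to $Q$, i.e., a finite sequence
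of steps
\[ r+ep_i\longrightarrow r+eq_i\qquad(r,e\in F). \]
The {\em $i$-th total} of a run is the sum of the multipliers $e$ in the
steps that use rule $i$. By clearing denominators, condition (1) of
Theorem~\ref{thm:Catalytic} is equivalent to $p\preceq q$. Likewise, in
condition (2) we may take $a=1$ and allow $c_i\in F$. We do so throughout
this section.

\begin{lm}\label{lm:Climb}
Suppose that $p\neq0$ and that $c_i\in F$ satisfy~\eqref{eq:Forward} for
all $v$. Then there is a run from $p$ to some $P$ whose totals $e_i$
satisfy $\deg e_i\leq\deg c_i$ and for which $\deg P\geq\deg\sum_ic_ip_i$.
\end{lm}

\begin{proof}
Put $D:=\deg\sum_ic_ip_i$; we may assume that this is finite. Suppose that
we have reached $P\neq0$, and let $j$ be a rule with $c_jq_j\neq0$. Put
$s_j:=\deg q_j-\deg p_j$, which is $+\infty$ if $p_j=0$, and
\[ e:=\frac{c_jP}{2(P+c_jp_j)}. \]
Then $\deg e=\min(\deg c_j,\deg P-\deg p_j)$, and $P-ep_j$ is an element of
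$F$ with the same degree function as $P$. So we can apply rule $j$ with
multiplier $e$. This replaces $\deg P$ by
\begin{equation}\label{eq:Step}
\max\big(\deg P,\ \min(\deg c_jq_j,\ \deg P+s_j)\big).
\end{equation}
We use only steps of this form, so $\deg P$ never decreases.

Choose a complete fan of pointed cones on each of which the finite
functions among $D$, $\deg p$, $\deg p_j$, $\deg q_j$, $\deg c_jq_j$ are
linear, with differences of constant sign on the relative interior. We
achieve $\deg P\geq D$ on one cone $\sigma$ after another, in order of
increasing dimension. So assume that it holds on the relative boundary of
$\sigma$, and apply~\eqref{eq:Forward} at a relative interior point. Either
$\deg p\geq D$ on $\sigma$, and there is nothing to do, or there is a $j$
such that $\deg c_jq_j\geq D$ on $\sigma$ and $s_j>0$ on its relative
interior.

In the second case, subdivide $\sigma$ into cones on which $\deg P$ is
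linear. On each ray of the subdivision, either $s_j>0$, or $s_j=0$ and
$\deg P\geq D$. Hence $D-\deg P\leq Ks_j$ on $\sigma$ for some integer
$K\geq1$. By~\eqref{eq:Step}, applying rule $j$ another $K$ times achieves
$\deg P\geq D$ on $\sigma$.
\end{proof}

\begin{prop}\label{prop:Criterion}
For nonzero $p,q$, we have $p\preceq q$ if and only if there are $c_i\in F$
satisfying \eqref{eq:State}--\eqref{eq:Backward} for all $v$.
\end{prop}

\begin{proof}
Let $c_i$ be the totals of a run from $p$ to $q$. They
satisfy~\eqref{eq:State}. Fix $v$, and let $D$ be the right-hand side
of~\eqref{eq:Forward}. A step with rule $j$ can increase $\deg_v$ only if
$\deg_vp_j<\deg_vq_j$, and then to at most $\deg_vc_jq_j\leq D$. So every
element on the run has degree at most $D$, and hence so does every summand
$ep_i$ that is replaced. This proves~\eqref{eq:Forward}, and reversing the
run proves~\eqref{eq:Backward}.

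Conversely, given the $c_i$, Lemma~\ref{lm:Climb} yields a run from $p$ to
$P$ with totals $e_i$. Applied to the reversed rules, it yields a run from
some $Q$ to $q$ with totals $e_i'$, such that $\deg e_i'\leq\deg c_i$ and
$\deg Q\geq\deg\sum_ic_iq_i$. By Lemma~\ref{lm:Domination}, there is a
rational $\epsilon\in(0,1)$ such that all
$c_i':=c_i-\epsilon(e_i+e_i')$ lie in $F$. Put
\begin{align*}
P'&:=(1-\epsilon)p+\epsilon P, & A&:=\textstyle\sum_ic_i'p_i,\\
Q'&:=(1-\epsilon)q+\epsilon Q, & B&:=\textstyle\sum_ic_i'q_i.
\end{align*}
Then $p\preceq P'$, $Q'\preceq q$, and $A\preceq B$. Moreover,
$Q'-P'=B-A$ by~\eqref{eq:State}, and $\deg A\leq\deg P'$ and
$\deg B\leq\deg Q'$. So for a large integer $N$, both $P'/2-A/N$ and
$Q'/2-B/N$ lie in $F$. For $t=0,\ldots,N$, let $P_t:=((N-t)P'+tQ')/N$. For
$t<N$, the element
\[ P_t-A/N=P_{t+1}-B/N \]
lies in $F$: use the left-hand side if $t\leq N/2$ and the right-hand side
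otherwise. Hence $P_t\preceq P_{t+1}$, and so
$p\preceq P_0\preceq P_N\preceq q$.
\end{proof}

\section{The case of semirings}\label{sec:Semirings}

\subsection{Computations as polynomials}

Fix a deterministic Turing machine whose sets of accepted and of rejected
inputs are recursively inseparable. We may assume the following normal
form. The tape holds a word of ordinary letters between end markers $\lend$
and $\rend$, and the head starts on $\lend$. On an ordinary letter, the
machine writes an ordinary letter and moves left or right. On $\lend$, it
writes $\lend$ and moves right. On $\rend$, it writes an ordinary letter
and moves left, and a new $\rend$ is appended. The machine accepts by
entering a non-initial state $\omega$ that has no transitions, and on every
input this can happen only in a step onto $\lend$. It rejects by stopping
in any other state.

We use {\em tokens} of three kinds: the letters, including the end markers;
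right-moving signals $\rs\alpha$; and left-moving signals $\ls\alpha$. Here
$\alpha$ is a state or the symbol $\circ$, which stands for the absence of
the head. Write $h:=\ls\omega$. A {\em position} is a monomial in two
variables $x,y$. We think of $x^{i+j}y^j$ as cell $i$ at time $j$, so that
multiplication by $y$, $xy$, and $x^2y$ leads to the left neighbour, the
same cell, and the right neighbour at the next time.

There is one {\em move} $\mu$ for each {\em input}
$I_\mu=a+\rs\alpha+\ls\beta$, where $a$ is a letter and either
$\alpha=\beta=\circ$, or exactly one of $\alpha,\beta$ is a state and the
machine has a transition for that state and $a$. In the first case, put
$b:=a$ and $\gamma=\delta:=\circ$. In the second case, let $b$ be the
letter written, and let $(\gamma,\delta)$ be $(\text{new state},\circ)$ or
$(\circ,\text{new state})$ according as the head moves left or right. The
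{\em output} of $\mu$ is
\[ O_\mu:=\begin{cases}
y\ls\gamma+xy\,b+x^2y\rs\delta & \text{if $a$ is ordinary},\\
xy(\lend+\rs\circ)+x^2y\rs\delta & \text{if }a=\lend,\\
y\ls\gamma+xy(\rend+\ls\circ) & \text{if }a=b=\rend,\\
y\ls\gamma+xy(b+\ls\circ)+x^2y(\rend+\rs\circ+\ls\circ)
& \text{if }a=\rend\neq b.
\end{cases} \]
For an input word $w$ with $\lend w\rend=a_0\cdots a_l$, let $C_w$ be the
sum $\sum_ix^i(a_i+\rs\circ+\ls\circ)$, except that the left-moving signal
in cell $0$ carries the initial state.

A {\em start} is either some $C_w$ or a {\em small start}, i.e., a nonzero
sum of tokens of distinct kinds at position $1$. The {\em history} of a
start is defined by recursion on time. The tokens of the start are
{\em delivered} to their positions. If all three tokens of $I_\mu$ are
delivered to a position $m$, then $\mu$ is {\em performed} at $m$, and the
tokens of $mO_\mu$ are delivered.

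\begin{lm}\label{lm:History}
\begin{enumerate}
\item In the history of a start, no position receives two tokens of the
same kind, counted with multiplicity.
\item If $w$ is accepted, then in the history of $C_w$ there is a time such
that all tokens delivered earlier are used by moves, and the tokens
delivered at that time include exactly one $\lend$, with an $h$ at the same
position.
\item The history of a small start, or of $C_w$ with $w$ rejected, is
finite. It does not contain both a $\lend$ and an $h$ at a position other
than $1$.
\end{enumerate}
\end{lm}

\begin{proof}
By induction on time, $\lend$ can only be the leftmost letter and $\rend$
only the rightmost one. The formula for $O_\mu$ then gives (1). As long as
the machine has not stopped, the tokens delivered at time $j$ in the
history of $C_w$ describe its configuration at time $j$, with three tokens
in each cell. This gives (2).

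If $w$ is rejected, then at some time the cell holding the head performs no
move. After that, no signal carries a state, so $h$ is never delivered and
the tape does not grow. If a cell performs no move, then at the next time
neither it nor its neighbours do. So the history is finite.

For a small start, the only cell that can receive three tokens at time $1$
is a newly appended $\rend$. That cell does not hold the head, and it
receives no right-moving signal at time $2$. So the history is finite. If
$\lend$ occurs at all, then it occurs in the start; there is then at most
one move, and it outputs no left-moving signal.
\end{proof}

\subsection{The inequalities}

Take variables $x,y$, two variables $s^-,s^+$ for each token $s$, and a
variable $z_\mu$ for each move $\mu$. If $C$ is a sum of tokens at
positions, then $C^-$ and $C^+$ denote the results of replacing each token
$s$ by $s^-$ and by $s^+$, respectively. Consider the system
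\begin{align}
I_\mu^-&<z_\mu+O_\mu^- &&\text{for all moves }\mu,\label{eq:S1}\\
z_\mu+O_\mu^+&<I_\mu^+ &&\text{for all moves }\mu,\label{eq:S2}\\
s^-&<s^+ &&\text{for all tokens }s\neq\lend,\label{eq:S3}\\
\lend^-+h^-&<\lend^++h^+,\label{eq:S4}\\
C_w^+&<C_w^-.\label{eq:S5}
\end{align}
List these inequalities as $f_k<g_k$, take one more variable $u_k$ for each
$k$, and let $\varepsilon_w$ be the inequality
\[ \min_k(u_k+g_k)\leq\max_k(u_k+f_k). \]
The set $X$ of all variables does not depend on $w$.

\begin{prop}\label{prop:Accept}
If $w$ is accepted, then $\varepsilon_w$ holds in every ordered semiring.
\end{prop}

\begin{proof}
If $\varepsilon_w$ fails at some point, then $f_k<g_k$ holds there for all
$k$. Let $C$ be the sum of the tokens delivered at the time given by
Lemma~\ref{lm:History}(2), each multiplied by its position. Let $Z$ be the
sum of the $mz_\mu$ over the moves $\mu$ performed earlier, at positions
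$m$. Multiplying \eqref{eq:S1}--\eqref{eq:S4} by positions, we obtain
\[ C_w^-\leq Z+C^-\leq Z+C^+\leq C_w^+, \]
which contradicts~\eqref{eq:S5}.
\end{proof}

\subsection{A total preorder for a rejected input}

Now assume that $w$ is rejected. We first map $\NN[X]$ to an ordered ring
in which the two sides of each inequality become equal, and then break the
ties.

Let $R$ be the polynomial ring over $\ZZ$ in $x$, $y$, a new variable $t$,
and the tokens. Order its monomials so that those of {\em lower} total
degree are larger, breaking ties lexicographically with the variables
listed in the order just given. An element of $R$ is positive if the
coefficient of its largest monomial is positive. This makes $R$ an ordered
domain. Define a homomorphism $\phi:\NN[X]\to R$ by
\[ \phi(x)=x,\quad\phi(y)=y,\quad\phi(s^\pm)=s,\quad
\phi(z_\mu)=I_\mu-O_\mu,\quad\phi(u_k)=t-B_k, \]
where $B_k:=\phi(f_k)=\phi(g_k)$. Each $B_k$ is $C_w$ or a small start.
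The image of every variable is positive and has no constant term.

Give $x,y$ weight zero and all other variables weight one, so that $\phi$
preserves weights. Monomials of weight one in $R$ are compared first by
their positions, and $mt$ is the largest of those at position $m$. We
regard an element of $\NN[X]$ as a multiset of monomials, its {\em terms}.

\begin{lm}\label{lm:Key}
Let $p\in\NN[X]$.
\begin{enumerate}
\item If $\phi(p)=t$, then $p=u_k+p'$ for some $k$, where every term of
$p'$ is $mz_\mu$ with $\mu$ performed at $m$, or $ms^\pm$ with $s$
delivered to $m$, in the history of $B_k$.
\item If $\phi(p)<t$, then the leading term of $t-\phi(p)$ has coefficient
$1$. It is $t$, or $ms$ with $s$ delivered to $m$ in the history of some
$B_k$.
\end{enumerate}
\end{lm}

\begin{proof}
Assume that $\phi(p)\leq t$. Nonzero homogeneous parts of $p$ have positive
images. So the parts of weight other than one vanish in case (1), and do
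not supply the leading term in case (2). We may thus assume that $p$ has
weight one. If no $u_k$ is a term of $p$, then $t-\phi(p)$ has leading term
$t$. Otherwise $p=u_k+p'$, and $t-\phi(p)=B_k-\phi(p')$.

Go through the positions in decreasing order, up to and including the first
one, if any, at which $B_k-\phi(p')$ has a nonzero term. At such a position
$m$, the polynomial $p'$ has no term $mu_j$, since otherwise $mt$ would be
the leading monomial and would have a negative coefficient. So the part of
$B_k-\phi(p')$ at $m$ is $m(D-E)$, where
\begin{itemize}
\item $D$ is the sum of the tokens placed at $m$ by $B_k$ and by the
outputs $m'O_\mu$ for terms $m'z_\mu$ of $p'$ at earlier positions $m'$; and
\item $E$ is the sum of the $I_\mu$ for terms $mz_\mu$ of $p'$ and of the
$s$ for terms $ms^\pm$ of $p'$.
\end{itemize}
Assume inductively that each of those earlier terms $m'z_\mu$ occurs once
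and corresponds to a move performed in the history of $B_k$. Then $D$
consists of tokens delivered to $m$, at most one of each kind by
Lemma~\ref{lm:History}(1). If $D=E$, then $p'$ has at most one term
$mz_\mu$, and all its terms at $m$ are as in (1); so the induction
continues. If $D\neq E$, then the leading term of $D-E$ is positive, and so
it is one of the tokens of $D$, with coefficient $1$.
\end{proof}

Call $p\in\NN[X]$ {\em sharp} if $\phi(mp+r)=t$ for some position $m$ and
some $r\in\NN[X]$. This depends only on $\phi(p)$. Order $\ZZ^2$
lexicographically, and define an additive map $\lambda:\NN[X]\to\ZZ^2$ on
monomials by
\begin{align*}
\lambda(m\lend^-)&=(1,0)\quad\text{for all positions }m, &
\lambda(h^+)&=(1,1),\\
\lambda(s^+)&=(0,1)\quad\text{for all tokens }s\neq h, &
\lambda(z_\mu)&=(0,1),
\end{align*}
by $\lambda(u_k)=-\lambda(f_k)$, and by zero on all other monomials.
Finally, let $p\leq q$ if either $\phi(p)<\phi(q)$, or $\phi(p)=\phi(q)$
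and, in case $p$ is sharp, $\lambda(p)\leq\lambda(q)$.

\begin{lm}\label{lm:Preorder}
The relation $\leq$ is a total preorder on the semiring $\NN[X]$ with
$0\leq1$. The elements $u_k+f_k$ are all equivalent, and every $u_k+g_k$ is
strictly larger.
\end{lm}

\begin{proof}
The relation is transitive and total, and $0\leq1$. It is compatible with
addition, because $p$ is sharp whenever $p+r$ is. So it suffices to show
that $p\leq q$ implies $\xi p\leq\xi q$ for every variable $\xi$. We may
assume that $\phi(p)=\phi(q)$ and that $\xi p$ is sharp. If $\xi$ has
weight one, then $\lambda(\xi p)$ depends only on the part of $p$ of weight
zero. This part is determined by $\phi(p)$, so
$\lambda(\xi p)=\lambda(\xi q)$.

Now let $\xi\in\{x,y\}$, and choose $m,r$ with
$\phi(m\xi p+r)=\phi(m\xi q+r)=t$. Then $p$ is sharp, so
$\lambda(p)\leq\lambda(q)$. We have $\lambda(\xi p)=(\nu(p),0)$, where
$\nu(p)$ counts the terms of $p$ of the form $m'\lend^-$, and similarly for
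$q$. So we may assume that $\nu(p)\neq\nu(q)$. Apply
Lemma~\ref{lm:Key}(1) to $m\xi p+r$ and $m\xi q+r$. The term $u_k$ must
belong to $r$, so the index $k$ is the same for both, and no $u_j$ occurs
in $p$ or $q$. Since $\nu(p)\neq\nu(q)$, the history of $B_k$ contains
$\lend$. By Lemma~\ref{lm:History}(3), it does not contain $h$ at position
$m\xi$, so $h^+$ is a term of neither $p$ nor $q$. Hence $\nu(p)$ and
$\nu(q)$ are the first coordinates of $\lambda(p)$ and $\lambda(q)$, and
$\nu(p)<\nu(q)$, as required.

All $u_k+f_k$ and $u_k+g_k$ are mapped to $t$ and are sharp, and
$\lambda(u_k+f_k)=0$. It remains to check that
$\lambda(f_k)<\lambda(g_k)$. In~\eqref{eq:S1}, the first coordinates agree
because each move preserves the number of tokens $\lend$, and the second
coordinates are $0$ and $1$. In~\eqref{eq:S2}, the values are $(0,1)$ and
$(0,3)$. The case~\eqref{eq:S3} is immediate. In~\eqref{eq:S4}, the values
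are $(1,0)$ and $(1,2)$. In~\eqref{eq:S5}, the first coordinates are $0$
and $1$.
\end{proof}

\subsection{A finite quotient}

\begin{prop}\label{prop:Reject}
If $w$ is rejected, then $\varepsilon_w$ fails in a finite ordered semiring
with $1+1+1=1+1$.
\end{prop}

\begin{proof}
Put $b:=u_1+f_1$, and let $p\sqsubseteq q$ mean that
\[ aq+r\leq b\ \Longrightarrow\ ap+r\leq b
\qquad\text{for all }a,r\in\NN[X]. \]
This is a preorder on the semiring $\NN[X]$. It contains $\leq$, so it is
total, and its equivalence classes form an ordered semiring $S$. Taking
$a=1$ and $r=0$ shows that $u_k+g_k\not\sqsubseteq b$ for all $k$, whereas
$u_k+f_k\sqsubseteq b$. So $\varepsilon_w$ fails in $S$.

Suppose that $a\neq0$ and $2a+r\leq b$. Then
$t-\phi(r)\geq2\phi(a)>0$. By Lemma~\ref{lm:Key}(2), the left-hand side has
leading coefficient $1$, so its leading monomial is larger than that of
$\phi(a)$. Hence $3\phi(a)+\phi(r)<t$, and $3a+r\leq b$. Thus
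$3\sqsubseteq2$, and therefore $3=2$ in $S$.

By Lemma~\ref{lm:History}(3), only finitely many leading monomials occur in
Lemma~\ref{lm:Key}(2). Let $N$ exceed all their degrees. Suppose that $\xi$
is a variable, $a\neq0$, and $a\xi^{N+1}+r\leq b$. Then $t-\phi(r)$ is
positive with a leading monomial of degree less than $N$, while all
monomials of $\phi(a\xi^N)$ have degree at least $N$. So
$a\xi^N+r\leq b$. Thus $\xi^N\sqsubseteq\xi^{N+1}$, and the converse holds
because $\phi(\xi)<1$. Every element of $S$ is therefore represented by a
polynomial with exponents at most $N$ and coefficients at most $2$, and $S$
is finite.
\end{proof}

\section{Proofs of the main results}\label{sec:Mains}

\begin{proof}[Proof of Theorem~\ref{thm:Undec}]
The map $w\mapsto\varepsilon_w$ is computable and uses a fixed set of
variables. By Propositions~\ref{prop:Accept} and~\ref{prop:Reject}, a
recursive set separating (1) from (2) would yield one separating the
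accepted from the rejected inputs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Char}]
For $m\geq2$, apply Theorem~\ref{thm:Undec}. For $m=1$, addition is the
maximum, and it can be eliminated from a quantifier-free formula by case
distinctions. Replace $0$ by a new variable $z$ subject to $z\leq1$,
$z^2=z$, and $zx_i=z$ for all variables $x_i$. In a totally ordered
commutative monoid, these conditions make $z$ least and absorbing in the
submonoid generated by the variables. So satisfiability reduces to
satisfiability in such monoids, which is decidable by~\cite{DMS26}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Catalytic}]
Conditions (1) and (2) are equivalent by
Proposition~\ref{prop:Criterion}. To decide (2), we try each possible set
$J$ of indices $i$ with $c_i\neq0$. Let $M$ be the module of all
$(a,(c_i)_{i\in J})$ over $\Lambda$ that satisfy~\eqref{eq:State}; its
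generators can be computed with Gr\"obner bases. Let $d_0$ and $d_i$ stand
for the degrees of $a$ and $c_i$. Then~\eqref{eq:Forward} says that, for
each $i\in J$,
\[ d_i+\deg_vp_i\leq\max\big(\{d_0+\deg_vp\}\cup
\{d_j+\deg_vq_j\mid j\in J,\ \deg_vp_j<\deg_vq_j\}\big), \]
and~\eqref{eq:Backward} has the same form. These conditions on $(v,d)$
define a set $\Omega$ for which $(M,\Omega)$ is a problem. Up to clearing
denominators, its solutions are the witnesses for (2) with support $J$. So
Theorem~\ref{thm:Positive} applies.

Now assume that $0\leq1$ is a rule. Condition (1) implies (3), since $a$
evaluates to an invertible element. If (1) fails, then
$1\not\preceq q/p$ in $F$. By Lemma~\ref{lm:Extension}, this remains so in
a total preorder containing $\preceq$. Its equivalence classes form an
ordered semifield in which the $x_i$ are nonzero and violate (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Semifields}]
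It suffices to decide whether a finite system of inequalities
$p_i\leq q_i$ and $p_j'<q_j'$ has a solution in an ordered semifield. After
guessing which variables are zero and substituting, we may ask for a
solution in nonzero elements. If some $q_j'$ is the zero polynomial, then
there is none.

Otherwise, take a new variable $y$ and replace each strict inequality by
$yp_j'\leq q_j'$. A solution of the new system with $y>1$ solves the old
one. Conversely, a solution of the old system extends by
$y:=\min_jq_j'/p_j'>1$, where the minimum is over those $j$ with
$p_j'\neq0$. If there are no such $j$, then any $y>1$ will do. The only
ordered semifield without such an element is $\{0,1\}$, which embeds into
$(\RR_{\geq0},\max,\cdot)$.

So the old system is unsolvable if and only if the new one, together with
$0\leq1$, implies $y\leq1$ in the sense of
Theorem~\ref{thm:Catalytic}(3). This is decidable.
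\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Word}]
The free semifield without zero on $x_1,\ldots,x_n$ is $F\setminus\{0\}$.
By clearing denominators, we may write the defining relations as $p_i=q_i$
and the equation to be tested as $p=q$, all with nonzero polynomials. The
congruence generated by the relations is the preorder $\preceq$ generated
by the rules $p_i\leq q_i$ and $q_i\leq p_i$. Whether $p\preceq q$ is
decidable by Theorem~\ref{thm:Catalytic}.
\end{proof}

\end{document}
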